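\documentclass[11pt,journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{condA}{Condition A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\mmse}{{\rm mmse}}
\newcommand{\Inf}{{\rm Inf}}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\sY}{{\mathsf Y}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Bits Versus Samples: Tight Bounds on Bayes Risk in Decentralized Estimation with Dependent Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor in the number of bits, the Bayes risk of one-way decentralized estimation for a large class of models in which the parameter governs the dependence between samples held at different places. A processor observes one half of each sample and sends $b$ bits to an estimator that holds the other halves. We prove that, for every encoder, a random subsample of $O(b)$ uncompressed samples is less noisy than everything the estimator sees. Hence, for every prior and every quantity to be estimated under quadratic distortion, the optimal risk lies between the risks of subsampling at two budgets of order $b$. For identically distributed samples, the decentralized problem is as hard as the centralized problem with $\Theta(b)$ samples. The constant does not depend on the number of samples, the parameter space, the prior, or the alphabet of the estimator's data, so the result covers nonparametric problems. We assume that the processor's alphabet is finite, that the marginals are known, and that the joint densities lie in a neighborhood of constant size around a positive density. The proof removes the samples one at a time and controls the Hellinger influences of the message. We give applications to learning from compressed labels, functional estimation, one-way communication complexity, and the penalty of decentralization.
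\end{abstract}

\section{Introduction}

\subsection{Decentralized estimation with dependent samples}

Suppose that pairs $(X_1,Y_1),\ldots,(X_n,Y_n)$ are drawn independently given a random parameter $W$, and that $W$ affects only the dependence within each pair. A local processor observes $X^n$ and sends $b$ bits to an estimator that holds $Y^n$. This is the side-information problem of multiterminal statistics \cite{AB90,HA98}. It also arises from any network of processors when one draws a cut and gives the estimator all the samples on one side.

Xu and Raginsky \cite{XR17} proposed a general method for bounding the Bayes risk of such systems from below. It combines a generalized Fano inequality with a strong data processing inequality (SDPI). For dependent samples they pointed out that the resulting bounds may be far from tight, and the true cost of communication was left undetermined.

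One scheme is always available. The processor sends $O(b)$ of its samples uncompressed, and the estimator discards everything else. We call this \emph{subsampling}. An encoder has many other options, such as syndromes, sketches, majorities, and the locations of atypical patterns, and $n$ may be arbitrarily large compared with $b$. The question is whether any of these can improve on subsampling by more than a constant factor, for some prior and some quantity of interest.

We show that they cannot, for the models described in Section~\ref{sec:model}. Let $R_{\rm B}(b)$ be the optimal quadratic Bayes risk with $b$ bits, and let $R_{\rm S}(N)$ be the Bayes risk of the best subsample of $N$ pairs. For $n\ge b$, Theorem~\ref{th:risk} gives
\begin{align}\label{eq:intro}
\tfrac12 R_{\rm S}(2cb)\;\le\; R_{\rm B}(b)\;\le\; R_{\rm S}\big(b/\log|\sX|\big),
\end{align}
where $\sX$ is the processor's alphabet. The constant $c$ depends only on the noise level and on the smallest letter probability in $\sX$. When the pairs are identically distributed, $R_{\rm S}(N)$ is the centralized Bayes risk with $N$ samples. Every centralized lower bound, however it was proved, then becomes a lower bound on communication, with no logarithmic loss.

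\subsection{Method of analysis}

An SDPI summarizes the message by one number, the information it carries about $W$. We instead compare two observations of $W$ in the less noisy order, which controls the information about every function of $W$ at once.

We remove the coordinates of $Y^n$ one at a time. At step $i$, the posterior distribution of $X_i$, given the current record and the remaining coordinates of $X^n$, is used to draw a \emph{label}, which is added to the record. The label is usually empty. When it is not, the estimator receives a fixed number of fresh pairs. We show that this exchange never hurts the estimator.

The difficulty is to bound the number of nonempty labels. Each label depends on the remaining coordinates, so it can cause further nonempty labels later. Mutual information does not control this feedback, since the position of one label can carry $\log n$ bits. We design the labels so that they contract Hellinger distance. As a result, no step increases the \emph{Hellinger influence} of any remaining coordinate. The noise in the model makes the initial total influence $O(b)$, and this bounds the size of the subsample.

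\subsection{Related works}

The classical literature treats smooth parametric families at a positive communication rate \cite{ZB88,AB90,HA98}. Raginsky \cite{Rag07} considered nonparametric learning from compressed outputs, with the inputs known to the learner. He gave achievability results and asked for lower bounds. Corollary~\ref{co:labels} provides such bounds for noisy binary labels.

Tight or nearly tight results are known for particular problems. Hadar, Liu, Polyanskiy, and Shayevitz \cite{HLPS19} determined the minimax risk of estimating one correlation, even with interaction. Other works treat vectors of Gaussian correlations \cite{HS19}, high-dimensional correlation testing \cite{ST21}, sparse covariance estimation \cite{TH26}, and closeness and independence testing \cite{AMN19}. Each of these analyzes a specific family and a specific task. We are not aware of an earlier result that gives the order of the communication cost for all priors and all functionals.

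The closest methodological precedent is the comparison of a memoryless channel with an erasure channel, due to Samorodnitsky \cite{Sam16} and to Polyanskiy and Wu \cite{PW17}. The replacement of coordinates one at a time comes from \cite{PW17}, and the quadratic form of the less noisy order comes from Makur and Polyanskiy \cite{MP18}. Those comparisons require the channel to act separately on each coordinate, whereas our encoder is an arbitrary function of $X^n$. The labels and the monotonicity of influences are what bridge this gap. The use of Hellinger distance to measure what a message reveals about one coordinate goes back to \cite{BJKS04}.

Our result is also related to lifting theorems, which reduce communication to queries. Randomized lifting has been proved for gadgets whose size grows with the input length \cite{GPW20,CFKMP21}, and one-way deterministic and quantum versions appear in \cite{MSS21}. Corollary~\ref{co:lift} is a one-way randomized analogue for noisy inputs, in the spirit of the noisy query model of \cite{BB20}.

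\subsection{Notation}

We write $\log$ for the binary logarithm and $\ln$ for the natural one, and we measure information in bits. For $A\subset[n]=\{1,\ldots,n\}$, let $X_A=(X_j)_{j\in A}$. The inner product and norm of $L^2(\mu)$ are $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$. For a square-integrable $F$ with values in a separable Hilbert space, $\mmse(F|Z)=\E\|F-\E[F|Z]\|^2$. All spaces are standard Borel, and all densities are jointly measurable.

\section{Comparison of observations and Hellinger influences}

\subsection{The less noisy order}

Let $Z$ and $Z'$ be observations of $W$, each generated by a fixed stochastic kernel. We say that $Z'$ \emph{dominates} $Z$ if
\begin{align}\label{eq:dom}
\mmse(\varphi(W)|Z')\le\mmse(\varphi(W)|Z)
\end{align}
for every prior and every real square-integrable $\varphi$. Summing over an orthonormal basis extends \eqref{eq:dom} to Hilbert-valued $\varphi$. Domination is transitive, and it holds whenever $Z$ can be generated from $Z'$ without access to $W$. The next lemma, a form of \cite[Theorem~1]{MP18}, shows that $Z'$ is then less noisy than $Z$ in the usual sense.

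\begin{lemma}\label{lm:ln}
If $Z'$ dominates $Z$, then $I(U;Z)\le I(U;Z')$ for every $U$ such that $U-W-(Z,Z')$ is a Markov chain.
\end{lemma}
\begin{IEEEproof}
Appendix~\ref{app:ln}.
\end{IEEEproof}

\subsection{Hellinger influences}

Let $X_j\sim\mu_j$, $j\in A$, be independent and take values in a finite set. Let $f(\omega|x_A)$ be the density of a stochastic kernel with respect to a $\sigma$-finite measure $\dd\omega$. Write $\Var_j$ for the variance over $X_j$ alone, and $X_A^{(j)}$ for $X_A$ with its $j$th coordinate independently resampled. The \emph{Hellinger influence} of $j$ is
\begin{align}\label{eq:inf}
\Inf_j(f)=\E\int \Var_j\sqrt{f(\omega|X_A)}\,\dd\omega
=1-\E\int\sqrt{f(\omega|X_A)f(\omega|X_A^{(j)})}\,\dd\omega .
\end{align}

The total influence of a single bit can be of order $n$, as parity shows. Hiding a random fraction of the coordinates brings it down to the order of the mutual information.

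\begin{lemma}\label{lm:smooth}
Let $X_1,\ldots,X_n$ be independent, and let $V$ be jointly distributed with them. Independently of $(X^n,V)$, put each $j$ into $A_0$, $A_1$, or $A_2$ with probabilities $\lambda_0>0$, $\lambda_1$, $\lambda_2$, independently over $j$. Given this partition and $X_{A_2}$, let $f$ be the conditional kernel from $X_{A_1}$ to $V$. Then
\begin{align}
\E\sum_{j\in A_1}\Inf_j(f)\le\frac{\lambda_1}{\lambda_0}\,(\ln2)\, I(X^n;V).
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $f_0$ be the average of $f$ over $X_j$. The variance $\Var_j\sqrt f$ is at most the average of $(\sqrt f-\sqrt{f_0})^2$ over $X_j$, and $\int(\sqrt f-\sqrt{f_0})^2\dd\omega\le(\ln2)D(f\|f_0)$. Thus, for a fixed partition with $j\in A_1$, the average of $\Inf_j(f)$ over $X_{A_2}$ is at most $(\ln2)G_j$, where
\begin{align*}
G_j=I\big(V;X_j\,\big|\,X_{(A_1\cup A_2)\setminus\{j\}}\big).
\end{align*}
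The number $G_j$ does not depend on which part contains $j$. Therefore
\begin{align*}
\E\sum_{j\in A_1}G_j=\frac{\lambda_1}{\lambda_0}\,\E\sum_{j\in A_0}G_j .
\end{align*}
Since the $X_j$ are independent, every partition satisfies $\sum_{j\in A_0}G_j\le I(V;X_{A_0}|X_{A_1\cup A_2})\le I(X^n;V)$.
\end{IEEEproof}

\section{Domination by subsampling}

\subsection{Model and main theorem}\label{sec:model}

Given $W=w$, the pairs $(X_j,Y_j)\sim P_{j,w}$, $j\in[n]$, are independent. The alphabet $\sX$ of $X_j$ is finite with $|\sX|\ge2$, and the alphabet $\sY$ of $Y_j$ is arbitrary. The marginals $\mu_j$ and $\nu_j$ do not depend on $w$, and $\mu_j(x)\ge\mu_*>0$ for all $j$ and $x$. In particular, $X^n$ is independent of $W$.

Call $p:\sX\times\sY\to[0,\infty)$ a \emph{coupling density} for index $j$ if $\sum_x\mu_j(x)p(x,y)=1$ for all $y$ and $\int p(x,y)\nu_j(\dd y)=1$ for all $x$. Such a density is at most $1/\mu_*$. Let $p_{j,w}$ be the coupling density of $P_{j,w}$ with respect to $\mu_j\otimes\nu_j$.

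\begin{condA}
There are constants $\lambda_0,\lambda_1>0$ and $\lambda_2\ge0$ with sum $1$, a constant $\gamma\in(0,1]$, and coupling densities $q_j$ and $1+\kappa_{j,w}$, such that for all $j$ and $w$
\begin{align}\label{eq:mix}
p_{j,w}=\lambda_0+\lambda_1(1+\kappa_{j,w})+\lambda_2q_j,
\end{align}
and, for all $x$ and $y$,
\begin{align}\label{eq:kappa}
1+\kappa_{j,w}(x,y)\ge\gamma,\qquad \|\kappa_{j,w}(x,\cdot)\|_{\nu_j}^2\le\gamma/30 .
\end{align}
\end{condA}

Thus each pair is a mixture of an independent pair, a moderately dependent pair that carries the parameter, and a pair with an arbitrary known dependence. The next lemma gives two simple sufficient conditions.

\begin{lemma}\label{lm:suff}
Let $\tau\in(0,1]$. Condition A holds if either of the following holds for all $j$ and $w$.
\begin{enumerate}
\item[(a)] $|p_{j,w}-\bar p_j|\le\tau/8$, where $\bar p_j\ge\tau$ is a coupling density that does not depend on $w$.
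\item[(b)] $p_{j,w}\ge\tau$, and $\|p_{j,w}(x,\cdot)-1\|^2_{\nu_j}\le\tau/120$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For (a), take $(\lambda_0,\lambda_1,\lambda_2)=(\tau/4,3\tau/4,1-\tau)$ and $q_j=(\bar p_j-\tau)/(1-\tau)$, with $q_j=1$ if $\tau=1$. Then $\kappa_{j,w}=(p_{j,w}-\bar p_j)/\lambda_1$ satisfies $|\kappa_{j,w}|\le1/6$, so $\gamma=5/6$ works. For (b), take $(\lambda_0,\lambda_1,\lambda_2)=(\tau/2,1-\tau/2,0)$, $\kappa_{j,w}=(p_{j,w}-1)/\lambda_1$, and $\gamma=\tau/(2\lambda_1)$, and use $\lambda_1\ge1/2$.
\end{IEEEproof}

Define the constants
\begin{align}\label{eq:const}
k=\left\lceil\frac{120}{\gamma\lambda_1^2\mu_*^2}\right\rceil,\qquad c=\frac{2\ln2}{3}\cdot\frac{\lambda_1}{\lambda_0}\,k .
\end{align}
In case (a), $k=\lceil256/(\tau\mu_*)^2\rceil$ and $c=2k\ln2$. For a random set $J\subset[n]$ independent of $W$, let $Z_J$ be the observation that consists of $J$ and, for each $j\in J$, of $k$ fresh independent pairs from $P_{j,W}$.

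\begin{theorem}\label{th:main}
Assume Condition A, and let $V$ be generated from $X^n$ by an arbitrary stochastic kernel. There is a random set $J\subset[n]$, independent of $W$ and with a distribution that does not depend on the prior, such that $Z_J$ dominates $(V,Y^n)$ and
\begin{align}\label{eq:size}
k\,\E|J|\le c\, I(X^n;V).
\end{align}
\end{theorem}

The left side of \eqref{eq:size} is the expected number of pairs in $Z_J$. The rest of this section proves the theorem.

\subsection{A sparse label that contracts Hellinger distance}

Fix a distribution $\mu$ on $\sX$. For a probability density $\alpha$ with respect to $\mu$, put
\begin{align*}
\xi=\sqrt\alpha-1,\qquad m(\alpha)=\langle\sqrt\alpha,1\rangle_\mu\in(0,1].
\end{align*}
Then $\|\xi\|_\mu^2=2-2m(\alpha)\le2$. We define a distribution $\Lambda_\alpha$ for a label $L\in\{\varnothing\}\cup(\sX\times\R)$. For each $x$, with probability $\mu(x)\xi(x)^2/3$ set
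\begin{align*}
L=\big(x,\ \zeta/\xi(x)\big),
\end{align*}
where $\zeta$ is an independent standard exponential variable. With the remaining probability, set $L=\varnothing$. For $h:\sX\to\R$, define
\begin{align*}
S_h(\varnothing)=0,\qquad S_h(x,t)=3(2t+1)h(x).
\end{align*}

\begin{lemma}\label{lm:label}
For all densities $\alpha,\alpha'$, all $h$, and $L\sim\Lambda_\alpha$:
\begin{enumerate}
\item[(a)] $\PP[L\ne\varnothing]\le\frac23\big(1-m(\alpha)^2\big)$;
\item[(b)] $\int\sqrt{\dd\Lambda_\alpha\,\dd\Lambda_{\alpha'}}\ge\langle\sqrt\alpha,\sqrt{\alpha'}\rangle_\mu$;
\item[(c)] $\E S_h(L)=\langle\alpha-1,h\rangle_\mu$ and $\E S_h(L)^2\le24\max_xh(x)^2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Appendix~\ref{app:label}.
\end{IEEEproof}

By (a), the label is rarely nonempty when $\alpha$ is close to $1$. By (b), it distinguishes two densities no better, in Hellinger distance, than a sample from $\alpha\mu$ does. By (c), it still gives an unbiased estimate of every linear functional of $\alpha$, with bounded variance.

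\subsection{Removing one coordinate}

A \emph{reduced observation} on a set $A\subset[n]$ is a triple $(\omega,E,Y_A)$ generated as follows.
\begin{itemize}
\item $X_A\sim\bigotimes_{j\in A}\mu_j$ is independent of $W$ and is not observed.
\item The \emph{record} $\omega$ is drawn from a kernel $f(\omega|X_A)$.
\item The \emph{extra data} $E$ are drawn from a kernel that depends only on $(W,\omega)$.
\item Given all of the above, the $Y_j$, $j\in A$, are independent, and $Y_j$ has density $1+\kappa_{j,W}(X_j,\cdot)$ with respect to $\nu_j$.
\end{itemize}

Fix $i\in A$ and put $A'=A\setminus\{i\}$. Factor the kernel as
\begin{align*}
f(\omega|x_i,x_{A'})=f_0(\omega|x_{A'})\,\alpha_{\omega,x_{A'}}(x_i),\qquad
f_0(\omega|x_{A'})=\sum_{x}\mu_i(x)f(\omega|x,x_{A'}),
\end{align*}
with $\alpha_{\omega,x_{A'}}=1$ where $f_0=0$. Thus $\alpha=\alpha_{\omega,X_{A'}}$ is the posterior density of $X_i$ with respect to $\mu_i$.

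Given $(W,X_{A'},\omega,E,Y_{A'})$, draw $L\sim\Lambda_\alpha$, using $\mu=\mu_i$. Let $\omega'=(\omega,L)$. If $L\neq\varnothing$, form $E'$ by appending to $E$ a collection of $k$ fresh pairs from $P_{i,W}$. Otherwise let $E'=E$. Then $(\omega',E',Y_{A'})$ is a reduced observation on $A'$. Its kernel is
\begin{align}\label{eq:newkernel}
f'(\omega,l\,|x_{A'})=f_0(\omega|x_{A'})\,\Lambda_{\alpha_{\omega,x_{A'}}}(l),
\end{align}
where $\Lambda$ also denotes the density of the label.

\begin{lemma}\label{lm:step}
Under Condition A:
\begin{enumerate}
\item[(a)] $\PP[L\ne\varnothing]\le\frac23\Inf_i(f)$;
\item[(b)] $\Inf_j(f')\le\Inf_j(f)$ for every $j\in A'$;
\item[(c)] $(\omega',E',Y_{A'})$ dominates $(\omega,E,Y_A)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) We have $\Var_i\sqrt f=f_0\cdot(1-m(\alpha)^2)$. Integrating Lemma~\ref{lm:label}(a) against $f_0$ gives the claim.

(b) For any $u,v\in\sX^{A'}$, \eqref{eq:newkernel} and Lemma~\ref{lm:label}(b) give
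\begin{align*}
\int\sqrt{f'(\omega'|u)f'(\omega'|v)}\,\dd\omega'
&\ge\int\sqrt{f_0(\omega|u)f_0(\omega|v)}\,\big\langle\sqrt{\alpha_{\omega,u}},\sqrt{\alpha_{\omega,v}}\big\rangle_{\mu_i}\dd\omega\\
&=\sum_x\mu_i(x)\int\sqrt{f(\omega|x,u)f(\omega|x,v)}\,\dd\omega .
\end{align*}
Take $u=X_{A'}$ and $v=X_{A'}^{(j)}$, average, and use the second formula in \eqref{eq:inf}.

(c) We drop the index $i$ from $\mu_i,\nu_i,\kappa_{i,w},p_{i,w},q_i$. Both observations contain $Z=(\omega,E,Y_{A'})$. The old one adds $Y_i$. The new one adds $O$, which consists of $L$ and the fresh pairs, if any. Condition throughout on a value of $Z$, and let $H=(W,X_{A'})$. We may subtract $\E[\varphi(W)|Z]$ and assume that $\varphi=\varphi(W)$ has mean zero. It suffices to prove
\begin{align}\label{eq:goal}
\E\big[\E[\varphi|Y_i]^2\big]\le\E\big[\E[\varphi|O]^2\big].
\end{align}

\emph{The left side.} Given $H$, the variable $X_i$ has distribution $\alpha\mu$. So $Y_i$ has density $1+\theta$ with respect to $\nu$, where
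\begin{align*}
\theta(y)=\sum_x\mu(x)\alpha(x)\kappa_W(x,y)=\big\langle\alpha-1,\kappa_W(\cdot,y)\big\rangle_\mu .
\end{align*}
The last equality holds because $1+\kappa_W$ is a coupling density. Define the nonrandom quantities
\begin{align*}
g(y)=\E[\varphi\,\theta(y)],\qquad G=\|g\|_\nu^2=\E\big[\varphi\,\langle\theta,g\rangle_\nu\big].
\end{align*}
Since $1+\theta\ge\gamma$ by \eqref{eq:kappa},
\begin{align}\label{eq:old}
\E\big[\E[\varphi|Y_i]^2\big]=\int\frac{g(y)^2}{1+\E\theta(y)}\,\nu(\dd y)\le\frac G\gamma .
\end{align}

\emph{The right side.} We build from $O$ an unbiased estimate of $\langle\theta,g\rangle_\nu$. Let $h(x)=\langle\kappa_W(x,\cdot),g\rangle_\nu$. Then $\langle\theta,g\rangle_\nu=\langle\alpha-1,h\rangle_\mu$, and $h(x)^2\le\gamma G/30$ by \eqref{eq:kappa}.

It is convenient to imagine that the fresh pairs $(\tilde X_r,\tilde Y_r)$, $r\in[k]$, are always drawn, independently of $L$ given $H$, and are revealed only if $L\ne\varnothing$. With the known function $\bar p=\lambda_0+\lambda_1+\lambda_2q$, set
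\begin{align*}
\hat h(x)=\frac1{\lambda_1}\left(\frac1k\sum_{r=1}^k\frac{\I\{\tilde X_r=x\}\,g(\tilde Y_r)}{\mu(x)}-\langle\bar p(x,\cdot),g\rangle_\nu\right).
\end{align*}
By \eqref{eq:mix}, $p_W-\bar p=\lambda_1\kappa_W$, so $\E[\hat h(x)|H]=h(x)$. Since $p_W\le1/\mu_*$,
\begin{align*}
\Var\big(\hat h(x)\big|H\big)\le\frac{1}{k\lambda_1^2\mu(x)}\int p_W(x,y)g(y)^2\nu(\dd y)\le\frac{G}{k\lambda_1^2\mu_*^2}\le\frac{\gamma G}{120}.
\end{align*}
Hence $\E[\hat h(x)^2|H]\le\gamma G/30+\gamma G/120=\gamma G/24$ for every $x$.

The statistic $S=S_{\hat h}(L)$ vanishes when $L=\varnothing$, so it is a function of $O$. We average first over the fresh pairs and then over $L$. Lemma~\ref{lm:label}(c), applied to $h$ and to $x\mapsto\E[\hat h(x)^2|H]^{1/2}$, gives
\begin{align*}
\E[S|H]=\langle\theta,g\rangle_\nu,\qquad\E[S^2|H]\le\gamma G .
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{align*}
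G=\E[\varphi S]=\E\big[\E[\varphi|O]\,S\big]\le\sqrt{\E\big[\E[\varphi|O]^2\big]}\,\sqrt{\gamma G}.
\end{align*}
Thus $\E[\E[\varphi|O]^2]\ge G/\gamma$. Together with \eqref{eq:old}, this proves \eqref{eq:goal}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:main}}

Realize the mixture \eqref{eq:mix} by a random partition $[n]=A_0\cup A_1\cup A_2$ with probabilities $\lambda_0,\lambda_1,\lambda_2$. The pair $(X_j,Y_j)$ has density $1$, $1+\kappa_{j,W}$, or $q_j$, according to the part that contains $j$. All three densities have the same $X$-marginal. So the partition, $W$, and $(X^n,V)$ are mutually independent.

Let $\Gamma$ consist of the partition and $X_{A_2}$. It is independent of $W$. Given $(\Gamma,V,Y_{A_1})$, we can generate $Y_{A_0}$ and $Y_{A_2}$ with the correct joint law and without access to $W$. Hence $(\Gamma,V,Y_{A_1})$ dominates $(V,Y^n)$.

Given $\Gamma$, the pair $(V,Y_{A_1})$ is a reduced observation on $A_1$. Its record is $V$, it has no extra data, and its kernel is the $f$ of Lemma~\ref{lm:smooth}. Remove the elements of $A_1$ in increasing order, and let $J$ be the set of indices whose labels are nonempty. By Lemma~\ref{lm:step}(c), the final observation, together with $\Gamma$, dominates $(V,Y^n)$.

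The final observation consists of the final record and $k$ fresh pairs for each $j\in J$. The pair formed by $\Gamma$ and the final record is independent of $W$, and its distribution does not involve the prior. Given this pair and $W$, the law of the fresh data depends only on $(J,W)$. So the final observation yields the same posterior on $W$ as $Z_J$, and $Z_J$ dominates $(V,Y^n)$.

By Lemma~\ref{lm:step}(b), the influence of $j$ just before its removal is at most $\Inf_j(f)$. Lemma~\ref{lm:step}(a) and Lemma~\ref{lm:smooth} now give
\begin{align*}
\E|J|\le\frac23\,\E\sum_{j\in A_1}\Inf_j(f)\le\frac{2\ln2}{3}\cdot\frac{\lambda_1}{\lambda_0}\,I(X^n;V),
\end{align*}
which is \eqref{eq:size}. \hfill$\blacksquare$

\section{Decentralized estimation: one processor and side information}

We now suppose that there are $d$ kinds of samples, with distributions $P_{1,W},\ldots,P_{d,W}$ satisfying Condition A, and $n$ samples of each kind. The identically distributed case is $d=1$.

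The processor maps all its samples to a $b$-bit message, possibly using public randomness. The message is sent either noiselessly or through $T$ uses of a discrete memoryless channel of capacity $C$. Feedback of the channel outputs is allowed. Put $B=b$ in the noiseless case and $B=\min\{b,CT\}$ in the noisy case. The estimator uses what it receives and all the $Y$-samples to estimate $F(W)$, a square-integrable quantity with values in a separable Hilbert space. Let
\begin{align*}
R_{\rm B}=\inf\E\|F(W)-\widehat F\|^2,
\end{align*}
where the infimum is over all encoders and estimators. The \emph{subsampling risk} is
\begin{align*}
R_{\rm S}(N)=\min_{N_1+\cdots+N_d\le N}\mmse\big(F(W)\,\big|\,N_i\text{ independent pairs from }P_{i,W},\ i\in[d]\big).
\end{align*}

\begin{theorem}\label{th:risk}
For every prior, every $F$, every $n$, and every $\delta\in(0,1)$,
\begin{align}\label{eq:lower}
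R_{\rm B}\ge(1-\delta)\,R_{\rm S}(cB/\delta).
\end{align}
If the channel is noiseless and $n\ge b$, then also $R_{\rm B}\le R_{\rm S}(b/\log|\sX|)$.
\end{theorem}
\begin{IEEEproof}
Let $V$ consist of the public randomness and the channel outputs. Its mutual information with the processor's samples is at most $B$, since feedback does not increase capacity. Apply Theorem~\ref{th:main} to the $nd$ samples. The risk of any estimator is at least $\mmse(F(W)|Z_J)$. By Markov's inequality, $k|J|\le cB/\delta$ with probability at least $1-\delta$. Since $J$ is independent of $W$, the conditional risk given any such value of $J$ is at least $R_{\rm S}(cB/\delta)$. This proves \eqref{eq:lower}.

For the upper bound, let $N=\lfloor b/\log|\sX|\rfloor\le n$. The processor sends the $X$-halves of an optimal allocation of at most $N$ samples, which fit in $b$ bits.
\end{IEEEproof}

Taking $\delta=1/2$ gives \eqref{eq:intro}.

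\begin{remark}[Other distortions]
{\em Suppose that $\ell(u,v)=\|\Phi(u)-\Phi(v)\|^2$ for a map $\Phi$ into a Hilbert space, with $\Phi(F(W))$ square-integrable. This covers the absolute, $\ell_1$, Hamming, and zero--one distortions. For any observation $Z$, the Bayes risk under $\ell$ is at least $\mmse(\Phi(F(W))|Z)$. It is at most twice that value, as one sees by outputting a sample from the posterior. Hence Theorem~\ref{th:risk} holds for $\ell$, with $1-\delta$ replaced by $(1-\delta)/2$.}
\end{remark}

\begin{remark}[Unknown marginals]
{\em As in \cite{XR17}, we may reveal an auxiliary variable $U=U(W)$ to the estimator and apply \eqref{eq:lower} to each conditional prior. The marginals then need to be known, and Condition A needs to hold, only given $U$.}
\end{remark}

\subsection{Learning from compressed labels}

\begin{example}\label{ex:labels}
The estimator holds $n$ i.i.d.\ feature vectors $Y_j\sim\nu$ from an arbitrary space. The processor holds binary labels with $\PP[X_j=1|Y_j=y,W=w]=\eta_w(y)$. The class $\{\eta_w\}$ is an arbitrary class of functions with values in $[\frac12-\frac1{40},\frac12+\frac1{40}]$. The distortion is the excess risk $\|\eta_W-\widehat\eta\|_\nu^2$.
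\end{example}

\begin{corollary}\label{co:labels}
In Example~\ref{ex:labels}, let $U=\int\eta_W\,\dd\nu$. For every prior and every $n$,
\begin{align*}
R_{\rm B}\ge\tfrac12\,\mmse\big(\eta_W\,\big|\,U\text{ and }\lfloor3150B\rfloor\text{ labeled examples}\big).
\end{align*}
\end{corollary}
\begin{IEEEproof}
Given $U=u$, both marginals are fixed, and we may take $\mu_*=19/40$. Since $|\eta_w-u|\le1/20$, we have $|p_w-1|\le2/19<1/8$. So Lemma~\ref{lm:suff}(a) applies with $\tau=1$, and $k=1135$. Apply \eqref{eq:lower} with $\delta=1/2$, note that $2c<3150$, and average over $u$.
\end{IEEEproof}

Apart from the overall label frequency, $b$ bits about any number of labels are therefore worth $O(b)$ labeled examples. No smoothness or complexity assumption on the class is needed.

\subsection{Estimating a functional}

The difficulty of functional estimation often comes from cancellation between moments. A bound on the information about all of $W$ cannot detect this, because each uncompressed sample may already carry a constant amount of such information.

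\begin{example}\label{ex:mom}
Let $X$ be uniform on $\{\pm1\}$, let $Y=(i,s)$ be uniform on $[D]\times\{\pm1\}$, and let $p_w(x,(i,s))=1+xsw_i/8$ for $w\in[-1,1]^D$. Let $\sigma_0$ and $\sigma_1$ be distributions on $[-1,1]$ whose first $r$ moments agree. Draw a fair bit $U$, and then draw $W_1,\ldots,W_D$ i.i.d.\ from $\sigma_U$.
\end{example}

\begin{corollary}\label{co:mom}
In Example~\ref{ex:mom}, any scheme that recovers $U$ with error probability less than $1/16$ has $B\ge D^{r/(r+1)}/5680$, whatever the value of $n$.
\end{corollary}
\begin{IEEEproof}
Take $(U,W)$ as the parameter and $F=U$. Lemma~\ref{lm:suff}(a) applies with $\tau=1$ and $\mu_*=1/2$, so $k=1024$ and $2c<2840$.

Among $N$ samples, the probability that some index $i$ occurs more than $r$ times is at most $N^{r+1}/D^r$. This is at most $1/2$ when $N\le\frac12D^{r/(r+1)}$. If no index occurs more than $r$ times, the likelihood has degree at most $r$ in each $W_i$, and the posterior of $U$ is uniform. Hence $R_{\rm S}(N)\ge1/8$ for such $N$. If $2840B\le\frac12D^{r/(r+1)}$, then \eqref{eq:lower} gives $R_{\rm B}\ge1/16$. The error probability of any test is at least $R_{\rm B}$.
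\end{IEEEproof}

For example, the total variation distance between $P_w$ and the product of its marginals is $\frac1{16D}\sum_i|w_i|$. There are moment-matched $\sigma_0,\sigma_1$ whose first absolute moments differ by $\Omega(1/r)$ \cite{CL11}. So, for a fixed small $\varepsilon$ and large $D$, estimating this measure of dependence to within $\varepsilon$ requires $\Omega(D^{1-O(\varepsilon)})$ bits.

\subsection{Computing a function of many correlations}

\begin{example}\label{ex:lift}
Let $w\in\{\pm1\}^d$. A sample of kind $i$ is a pair of uniform signs with correlation $w_i/8$, and arbitrarily many samples of each kind are available. Let $F$ be a Boolean function defined on a subset of $\{\pm1\}^d$. Let $b(F)$ be the least number of bits in a public-coin one-way scheme that outputs $F(w)$ with error probability at most $1/3$ for every $w$ in the domain. Let $Q(F)$ be the least number of randomized nonadaptive queries that achieve the same, where a query to $i$ returns an independent sign with mean $w_i/8$.
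\end{example}

\begin{corollary}\label{co:lift}
There is an absolute constant $K$ such that $b(F)\le Q(F)\le K\,b(F)$ for all $d$ and $F$.
\end{corollary}
\begin{IEEEproof}
The product of the two signs in a pair is a sufficient statistic, and it has the law of a query answer. So each query can be simulated with one bit, which gives the first inequality.

For the second, repeat an optimal scheme a constant number of times on disjoint samples to reduce its error to $1/12$. For any prior, \eqref{eq:lower} with $\delta=1/2$ gives $R_{\rm S}(Kb(F))\le1/6$ for an absolute constant $K$. The Bayes error probability for a bit is at most twice its minimum mean squared error. So, for every prior, some fixed allocation of at most $Kb(F)$ queries has average error at most $1/3$. There are finitely many allocations and decision rules, and the minimax theorem completes the proof.
\end{IEEEproof}

\section{Decentralized estimation: multiple processors}

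Consider $m$ processors whose samples may be dependent given $W$. There are again $d$ kinds of joint samples and $n$ samples of each kind. Each processor sends a $b$-bit message over its own channel, and $B$ is defined as before. The estimator has no samples of its own.

For a set $\cS\subset[m]$, regard the part of a joint sample held by $\cS^c$ as $X$, and the part held by $\cS$ as $Y$. Call $\cS$ \emph{admissible} if this pair satisfies the assumptions of Section~\ref{sec:model}, and let $c_\cS$ be the corresponding constant. The following result is a counterpart of the cutset bound in \cite[Theorem~7]{XR17}.

\begin{theorem}\label{th:multi}
For every admissible $\cS$ and every $\delta\in(0,1)$, the quadratic Bayes risk of noninteractive protocols satisfies
\begin{align*}
R_{\rm B}\ge(1-\delta)\,R_{\rm S}\big(c_\cS|\cS^c|B/\delta\big).
\end{align*}
The bound also holds for noiseless serial protocols in which the processors in $\cS^c$ speak first.
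\end{theorem}
\begin{IEEEproof}
Let $V$ consist of the public randomness and everything received from $\cS^c$. It is generated from the samples of $\cS^c$ alone, and it carries at most $|\cS^c|B$ bits of information about them. The estimator's entire view can be generated from $V$ and the samples of $\cS$. The proof of \eqref{eq:lower} now applies.
\end{IEEEproof}

The next example is a multidimensional version of the parity model of \cite[Examples~10 and~11]{XR17}, with the bias restricted to an interval.

\begin{example}\label{ex:par}
Let $W$ have an arbitrary prior on $[-1,1]^d$, and let $m\ge2$. A joint sample of kind $i$ gives one sign to each processor. The outcome $(x_1,\ldots,x_m)$ has probability $2^{-m}(1+W_ix_1\cdots x_m/8)$. The channels are noiseless, and $n\ge mb$.
\end{example}

\begin{corollary}\label{co:par}
In Example~\ref{ex:par}, for every $F$ and $m$,
\begin{align*}
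\tfrac12R_{\rm S}(2840\,b)\le R_{\rm B}\le R_{\rm S}(b).
\end{align*}
A single processor that holds all the samples and all $mb$ bits achieves risk $R_{\rm S}(mb)$.
\end{corollary}
\begin{IEEEproof}
For the lower bound, take $\cS^c=\{1\}$, $\tau=1$, and $\mu_*=1/2$. For the upper bound, all processors send their signs for the same optimal allocation of $b$ samples. A single processor can instead send the product $x_1\cdots x_m$, which is a sufficient statistic, for each of $mb$ samples.
\end{IEEEproof}

In this model, distributing the resources among $m$ processors thus divides the effective sample size by a factor of order $m$, for every prior and every quantity of interest.

\section{Conclusion}

We have reduced one-way decentralized estimation with dependent samples to centralized estimation. The main results are the following.
\begin{itemize}
\item Under Condition A, a message carrying $B$ bits, together with all the side information, is dominated by a subsample of expected size $O(B)$. One subsample works for all priors and all functionals (Theorem~\ref{th:main}).
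\item The Bayes risk is therefore determined up to constant factors in the budget and in the risk (Theorem~\ref{th:risk}). The lower bound extends to noisy channels and to cuts in systems with many processors (Theorem~\ref{th:multi}).
\end{itemize}

Two natural extensions are not settled here.
\begin{itemize}
\item Some noise is necessary. If $Y_j$ equals a uniform bit $X_j$ flipped with probability either $0$ or $10/n$, a few random parities distinguish the two cases, whereas subsampling needs $\Omega(n)$ pairs. We do not know whether a uniform positive lower bound on the densities is enough, without the neighborhood restriction in Condition A.
\item If the estimator can send messages that depend on its own samples, nonadaptive subsampling is no longer optimal. In Example~\ref{ex:lift}, the estimator can learn an address from a few coordinates of $w$ and then request the addressed coordinate. We conjecture that such protocols are matched, up to a constant factor, by \emph{adaptive} subsampling. Our argument does not prove this.
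\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lm:ln}}\label{app:ln}

Let $P$ and $Q$ be priors. For $s\in(0,1)$, put $P_s=(1-s)P+sQ$ and $\varphi_s=\dd(Q-P)/\dd P_s$, which is bounded. Let $p$ and $q$ be the densities of $Z$ under $P$ and $Q$ with respect to a common measure. Under the prior $P_s$,
\begin{align*}
\E\big[\E[\varphi_s(W)|Z]^2\big]=\int\frac{(q-p)^2}{(1-s)p+sq}.
\end{align*}
Multiplying by $1-s$ and integrating over $s\in(0,1)$ gives $(\ln2)D(q\|p)$. By \eqref{eq:dom}, the left side does not decrease when $Z$ is replaced by $Z'$, so the same is true of the divergence. Take $P=P_W$ and $Q=P_{W|U=u}$, and average over $u$.

\section{Proof of Lemma~\ref{lm:label}}\label{app:label}

(a) We have $\PP[L\ne\varnothing]=\|\xi\|_\mu^2/3=\frac23(1-m(\alpha))\le\frac23(1-m(\alpha)^2)$.

(b) Let $\xi'=\sqrt{\alpha'}-1$. It suffices to show that
\begin{align}\label{eq:hell}
\int\big(\sqrt{\dd\Lambda_\alpha}-\sqrt{\dd\Lambda_{\alpha'}}\big)^2\le\|\xi-\xi'\|_\mu^2,
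\end{align}
because the right side equals $2-2\langle\sqrt\alpha,\sqrt{\alpha'}\rangle_\mu$.

The density of $\Lambda_\alpha$ at $(x,t)$ is $\mu(x)\psi_{\xi(x)}(t)^2/3$, where
\begin{align*}
\psi_u(t)=|u|^{3/2}e^{-tu/2}\,\I\{tu>0\}.
\end{align*}
We claim that $\int(\psi_u-\psi_v)^2\dd t\le\frac54(u-v)^2$ for all real $u,v$. If $uv\le0$, the integral equals $u^2+v^2\le(u-v)^2$. Otherwise we may assume $u,v>0$. Put $a=(u+v)/2$ and $s=\sqrt{uv}\le a$, so that $(u-v)^2=4(a-s)(a+s)$. Then
\begin{align*}
\int(\psi_u-\psi_v)^2\dd t=u^2+v^2-\frac{2s^3}{a}
=(u-v)^2\left(1+\frac{s^2}{2a(a+s)}\right)\le\frac54(u-v)^2 .
\end{align*}
The nonempty labels therefore contribute at most $\frac5{12}\|\xi-\xi'\|_\mu^2$ to the left side of \eqref{eq:hell}.

The empty label has probability $e_\alpha=(1+2m(\alpha))/3\ge1/3$. Its contribution is
\begin{align*}
\frac{(e_\alpha-e_{\alpha'})^2}{(\sqrt{e_\alpha}+\sqrt{e_{\alpha'}})^2}\le\frac13\big(m(\alpha)-m(\alpha')\big)^2\le\frac13\|\xi-\xi'\|_\mu^2 .
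\end{align*}
Since $\frac5{12}+\frac13<1$, this proves \eqref{eq:hell}.

(c) Given that the label is $(x,t)$ for a particular $x$, the first two moments of $t$ are $1/\xi(x)$ and $2/\xi(x)^2$. Since $2\xi+\xi^2=\alpha-1$,
\begin{align*}
\E S_h(L)=\sum_x\mu(x)\big(2\xi(x)+\xi(x)^2\big)h(x)=\langle\alpha-1,h\rangle_\mu .
\end{align*}
Similarly,
\begin{align*}
\E S_h(L)^2=3\sum_{x:\,\xi(x)\ne0}\mu(x)\big(8+4\xi(x)+\xi(x)^2\big)h(x)^2 .
\end{align*}
The weights $8+4\xi+\xi^2=8+2\xi+(\alpha-1)$ are positive, and their mean under $\mu$ is $8+2(m(\alpha)-1)\le8$. This gives the second bound.

\end{document}
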